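\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Cancelling $3$-cells in Wall's D2 problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hambleton: a D2-complex $X$ with finite fundamental group $G$ and $\chi(X)>1-\Def(G)$ has the simple homotopy type of a finite $2$-complex, and this type is determined by $G$ and $\chi(X)$. The $3$-cells are removed one at a time, using only the Euclidean algorithm and an elementary lemma about finite rings. We also recover the D2-property for the finite subgroups of $SO(3)$.
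\end{abstract}

\maketitle

\section{Introduction}

All complexes in this note are finite, connected CW-complexes. Following Wall \cite[\S 2]{Wall}, we call $X$ a \emph{D2-complex} if its universal covering has no homology above degree $2$, and $H^3(X;\mathcal B)=0$ for every local coefficient system $\mathcal B$. As in \cite{H}, we take $\dim X\leq 3$. This costs nothing: Wall showed that $X$ is homotopy equivalent to a $3$-complex, and the torsion of the equivalence can be corrected by adding $2$-cells and $3$-cells.

A group $G$ has the \emph{D2-property} if each D2-complex with fundamental group $G$ has the homotopy type of a $2$-complex (see \cite{Johnson} for background). Counterexamples with infinite fundamental group have recently been announced \cite{OpenAI,BBMN,Ivanov}. For finite groups, Hambleton \cite[Theorem A]{H} proved the following result. Here $\Def(G)$ is the deficiency of $G$, so that $1-\Def(G)$ is the least Euler characteristic of a $2$-complex with fundamental group $G$, and $\simeq_s$ denotes simple homotopy equivalence.

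\begin{thma}
Let $X$ be a \textup{D2}-complex and $K$ a $2$-complex with the same finite fundamental group $G$. If $t=\chi(X)-\chi(K)\geq 1$, then $X\simeq_s K\vee t(S^2)$. In particular:
\begin{enumerate}
\item[(i)] if $\chi(X)>1-\Def(G)$, then $X$ has the simple homotopy type of a $2$-complex, and this type is determined by $G$ and $\chi(X)$;
\item[(ii)] if $\chi(X)=1-\Def(G)$, then the same holds for $X\vee S^2$.
\end{enumerate}
\end{thma}

The proof in \cite{H} first converts a stabilization of $X$ into a $2$-complex, and then removes the extra spheres by the cancellation theory of Hambleton and Kreck \cite{HK}. That theory rests on a transitivity theorem for unimodular elements of lattices over orders, which refines the cancellation theorem of Bass \cite[Chap.~IV]{Bass} and was extended by Bak and Morimoto \cite{BM}. The version for homotopy equivalence goes back to Browning \cite{Browning}, and the stable statement to J.~M.~Cohen \cite{JCohen}.

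We use none of these results. Instead we cancel the $3$-cells of $X$ directly, which gives existence and uniqueness together. The algebra is the four-step reduction in Lemma \ref{lem:key}. Its point is to make one coordinate $a$ congruent to $1$ modulo a suitable integer \emph{first}. This forces $\bZ G/a\bZ G$ to be finite, so no stable range theorem or localization is needed.

\begin{remark}
Two ideas below are due to Hambleton and Kreck \cite{HK}: realizing elementary automorphisms by simple self-equivalences, and treating the trivial representation separately over $\bZ$. Lemma \ref{lem:key} is a form of their transitivity theorem, and its steps are of the kind introduced by Bass. Our contribution is the shorter route.
\end{remark}

The same moves give the second result of \cite{H}, which was deduced there from \cite[Theorem 2.1]{HK}.

\begin{thmb}
Every \textup{D2}-complex whose fundamental group is isomorphic to a finite subgroup of $SO(3)$ has the simple homotopy type of a $2$-complex.
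\end{thmb}

For earlier work on cyclic and dihedral groups see \cite{DS,Johnson,MO}. For cyclic groups, and dihedral groups of twice odd order, our proof quotes two classical facts about $\bZ G$, stated in Section \ref{sec:so3}. The other groups need only their standard presentations and Schur multipliers.

\section{Cancellation of $3$-cells}\label{sec:cancel}

Let $G$ be a finite group and $\La=\bZ G$, with augmentation $\ep\colon\La\to\bZ$ and $I=\ker\ep$. Modules are left modules. For a complex $Y$ with fundamental group $G$, let $C_*(Y)$ be the cellular chain complex of its universal covering. If $\dim Y\leq 2$, we identify $\pi_2(Y)$ with the module of cycles in $C_2(Y)$.

A \emph{functional} is a $\La$-homomorphism to $\La$. The values of all functionals at an element $v$ form a right ideal, and $v$ is \emph{unimodular} if this ideal is $\La$. If $X$ is a D2-complex, then $H^3(X;C_3(X))=0$, so the identity map of $C_3(X)$ factors through $\bd_3$. Thus $\bd_3$ is split injective, and \emph{each $3$-cell is attached along a cycle which is unimodular in $C_2(X)$}.

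We use two standard facts \cite[\S\S 5, 23]{MCohen}. A homotopy of attaching maps does not change the simple homotopy type. A simple homotopy equivalence extends to a simple homotopy equivalence when cells are attached along corresponding maps.

\begin{lemma}\label{lem:start}
Let $X$ be a complex of dimension at most $3$, and $K$ a $2$-complex with the same fundamental group. Up to simple homotopy, $X$ is obtained from $K\vee m(S^2)$ by attaching $r$ cells of dimension $3$, where $m-r=\chi(X)-\chi(K)$.
\end{lemma}

\begin{proof}
This is the argument of Tietze and Whitehead \cite{Whitehead}. After collapsing maximal trees, we may regard $K$ and the $2$-skeleton $X^{(2)}$ as presentations of one group. They have a common enlargement, reached from each by adding generators with defining relators, and then redundant relators. Up to simple homotopy, the first operation changes nothing and the second wedges on $S^2$. So $X^{(2)}\vee p(S^2)\simeq_s K\vee m(S^2)$ for some $p$ and $m$. The left side is the $2$-skeleton of $X\vee p(D^3)\simeq_s X$, whose $3$-cells we transport to the right side.
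\end{proof}

Let $Y$ be a $2$-complex. An automorphism $\theta$ of $C_2(Y)$ is \emph{admissible} if $\bd_2\theta=\bd_2$ and $\theta$ has trivial class in $\Wh(G)$. Two cycles are \emph{equivalent} if an admissible automorphism takes one to the other.

\begin{lemma}\label{lem:cancel}
Let $X$ be obtained from a $2$-complex $Y=W\vee S^2$ by attaching $r$ cells of dimension $3$, one of them along a cycle equivalent to the class $s$ of the wedge summand $S^2$. Up to simple homotopy, $X$ is obtained from $W$ by attaching $r-1$ cells of dimension $3$.
\end{lemma}

\begin{proof}
Let $\theta$ be admissible and take the given cycle to $s$. Define $h\colon Y\to Y$ to be the identity on the $1$-skeleton. On each $2$-cell $e$, pinch off a sphere and map it by $\theta(e)-e\in\pi_2(Y)$. Then $h$ induces the identity on $\pi_1$, $C_0$ and $C_1$, and $\theta$ on $C_2$, so it is a simple homotopy equivalence. After transporting the $3$-cells along $h$, one of them fills in the sphere. Now transport the others along the collapse $W\vee D^3\to W$.
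\end{proof}

It remains to move a unimodular cycle to a sphere. We need two simple observations. The first is due to Bass \cite[Chap.~III]{Bass}, and will be applied to the rings $\La/M\La$ for integers $M\geq 1$.

\begin{lemma}\label{lem:bass}
Let $R$ be a finite ring, $b\in R$, and $\mathfrak a$ a right ideal with $bR+\mathfrak a=R$. Then $b+\mathfrak a$ contains a unit.
\end{lemma}

\begin{proof}
Units are detected modulo the radical, so assume that $R$ is semisimple. Write $R=bR\oplus\mathfrak a'$ with $\mathfrak a'\subseteq\mathfrak a$. The kernel $P$ of left multiplication by $b$ is a summand of $R$, and $P\cong\mathfrak a'$ by the Jordan--H\"older theorem. A projection $R\to P$ followed by this isomorphism is left multiplication by some $c\in\mathfrak a'$. Left multiplication by $b+c$ is then bijective.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $W$ be a $2$-complex with fundamental group $G$, and $L=\pi_2(W)$. Then $\bQ L\cong\bQ I\oplus(\bQ G)^{\chi(W)-1}$, and there are a functional $\varphi$ on $C_2(W)$ and an integer $N\geq 2$ with $\varphi(L)\supseteq NI$.
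\end{lemma}

\begin{proof}
Since $\bQ G$ is semisimple, the exact sequence $0\to L\to C_2\to C_1\to C_0\to\bZ\to 0$ gives $\bQ L\oplus\bQ\cong(\bQ G)^{\chi(W)}$, and hence the first claim. A surjection $\bQ L\to\bQ I$ extends to $\bQ C_2$. Clearing denominators gives $\varphi\colon C_2\to I$ with $\varphi(L)$ of finite index in $I$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $W$ be a $2$-complex with fundamental group $G$. Every unimodular cycle of $Y=W\vee S^2\vee S^2$ is equivalent to the class of the first sphere.
\end{lemma}

\begin{proof}
Take $L$, $\varphi$ and $N$ from Lemma \ref{lem:rational}, and write the cycle as $(x,a,b)\in L\oplus\La\oplus\La$. The following moves are block triangular automorphisms of $C_2(Y)$ with identity diagonal. They alter each chain by a cycle, so they are admissible:
\begin{itemize}
\item add a right multiple of $a$ to $b$, or of $b$ to $a$;
\item add $\psi(x)$ to $a$ or to $b$, for a functional $\psi$ on $C_2(W)$;
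\item add $ay$ or $by$ to $x$, for $y\in L$.
\end{itemize}
We keep the names $x,a,b$ after each move. At every stage, unimodularity gives an equation $1=\psi(x)+a\lambda+b\mu$. Applying Lemma \ref{lem:bass} to the right ideal of all elements $\psi(x)+a\lambda$, we obtain:
\begin{itemize}
\item[$(*)$] for any $M\geq 1$, we can make $b$ a unit modulo $M$ without changing $x$ or $a$.
\end{itemize}

\emph{Step 1: we arrange that $1-a\in I$.} Run the Euclidean algorithm on $\ep(a),\ep(b)$ until $\ep(b)=0$. Some $\ep(\psi(x))$ is then prime to $\ep(a)$. Add $\psi(x)$ to $b$ and run the algorithm again, ending with $\ep(a)=1$.

\emph{Step 2: we arrange that $1-a\in NI$.} By $(*)$ we may assume that $bb'\equiv 1\pmod N$ for some $b'$. Add $bb'(1-a)$ to $a$. This replaces $1-a$ by $(1-bb')(1-a)\in NI$.

\emph{Step 3: we arrange that $a\La+b\La=\La$, keeping $a$ fixed.} Left multiplication by $a$ on the lattice $\La$ has determinant congruent to $1$ modulo $N$, and so non-zero. If $M$ is its absolute value, then $M\La\subseteq a\La$. Use $(*)$ to make $b$ a unit modulo $M$.

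\emph{Step 4.} By Step 3, moves of the third kind can replace $x$ by any element of $L$. By Step 2, we can choose this element so that $\varphi(x)=1-a$. Adding $\varphi(x)$ to $a$ gives $a=1$, and two more moves give $(0,1,0)$.
\end{proof}

\begin{proof}[The proof of Theorem A]
By Lemma \ref{lem:start}, we may assume that $X$ is $K\vee m(S^2)$ with $r$ cells of dimension $3$ attached, where $m=r+t$. If $r\geq 1$, then $m\geq 2$, and Lemmas \ref{lem:key} and \ref{lem:cancel} lower both $m$ and $r$ by one. The new complex is again a D2-complex, since the conditions are homotopy invariant. After $r$ steps we reach $K\vee t(S^2)$.

For (i) and (ii), fix one $K$ with $\chi(K)=1-\Def(G)$, and apply this result to $X$ and to $X\vee S^2$ respectively.
\end{proof}

\section{The finite subgroups of $SO(3)$}\label{sec:so3}

For these groups we can also cancel the last $3$-cell. We let $K$ be the complex of one of the following presentations:
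\begin{enumerate}
\item[(a)] $\langle g\mid g^n\rangle$, for $G$ cyclic;
\item[(b)] $\langle g,\tau\mid \tau^2,\ \tau g^k\tau^{-1}g^{-k-1}\rangle$, for $G$ dihedral of order $2n$, where $n=2k+1\geq 3$;
\item[(c)] $\langle g_1,g_2\mid g_1^2,\ g_2^p,\ (g_1g_2)^q\rangle$, where $p=2$ and $q$ is even, or $p=3$ and $q=3,4,5$.
\end{enumerate}
In (b), conjugating $g^{k^2}$ twice by $\tau$ gives $g^{k^2}=g^{(k+1)^2}$. So $g^n=1$ and $\tau g\tau^{-1}=g^{-1}$, as required. Case (c) covers the remaining dihedral groups, $A_4$, $S_4$ and $A_5$. Each of these has $H_2(G;\bZ)=\bZ/2$, by Schur's calculations (see \cite{Karp}).

Put $C=C_2(K)$, $L=\pi_2(K)$ and $Y=K\vee S^2$, and let $e_i$ be the basis element of $C$ given by the $i$-th relator. We write a cycle of $Y$ as $(x,a)\in L\oplus\La$, so that $s=(0,1)$. Changing the sign of $a$ is admissible.

Here is a further source of admissible automorphisms. Given homomorphisms $A\colon C_2(Y)\to\La^d$ and $B\colon\La^d\to\pi_2(Y)$, elementary block operations reduce $\left(\begin{smallmatrix}1&-B\\A&1\end{smallmatrix}\right)$ both to $(1+BA)\oplus 1$ and to $1\oplus(1+AB)$. Hence
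\begin{equation}\label{eq:AB}
\text{$1+BA$ is admissible if $1+AB$ is invertible and trivial in $K_1(\La)$.}
\end{equation}
In particular, if $w$ is a cycle and $\Psi$ a functional with $\Psi(w)=0$, then the \emph{transvection} $z\mapsto z+\Psi(z)w$ is admissible. Adding $\psi(x)$ to $a$, and adding $ay$ to $x$, are examples.

\begin{lemma}\label{lem:poly}
In case \textup{(c)}, every unimodular cycle $(x,a)$ is equivalent to $s$.
\end{lemma}

\begin{proof}
The elements $(g_1-1)e_1$ and $(g_2-1)e_2$ are cycles, so the sum $\varphi_0$ of the first two coordinates satisfies $\varphi_0(L)\supseteq I$. Since $\chi(K)=2$, we have $\bQ L\cong\bQ G\oplus\bQ I$. Clearing denominators as in Lemma \ref{lem:rational}, we find $w\in L$, functionals $\beta,\varphi$ on $C$, and $N\geq 2$ such that
\[
\beta(w)=N,\qquad \varphi(L\cap\ker\beta)\supseteq NI.
\]
We follow the four steps of Lemma \ref{lem:key}, with $\beta(x)$ in the role of $b$.

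\emph{Step 1.} The group $H_2(K)=\bZ\zeta$ is a summand of $C/IC$. By Hopf's exact sequence $L\to H_2(K)\to H_2(G)\to 0$, the image of $L$ in it is $2\bZ\zeta$. If $x$ maps to $2j\zeta$, then $2j$ is prime to $\ep(a)$. Our moves can add multiples of $2j$ to $\ep(a)$, and multiples of $\ep(a)$ to $j$. While $j\neq 0$, we reduce first to $|\ep(a)|\leq|j|$, and then to $|j|\leq|\ep(a)|/2$. This ends with $j=0$ and, after a change of sign, $\ep(a)=1$. Now $x\in IC$.

\emph{Step 2.} By Lemma \ref{lem:bass}, adding some $\psi(x)\in I$ makes $a$ a unit modulo $N$. Then $1-a^\ell\in I\cap N\La=NI$ for some $\ell\geq 1$. Choose $y\in L$ with $\varphi_0(y)=1-a$, and add $a^\ell(y-x)$ to $x$, so that $x\equiv y\pmod{NIC}$. Add $\varphi_0(x)$ to $a$, and then subtract $ax$ from $x$. We now have $1-a\in NI$ and $x\in NIC$.

\emph{Step 3.} As before, $a\La$ contains a positive integer $M$ prime to $N$. Choose $\psi$ with $\psi(x)\in 1+a\La$, and put $\psi'(z)=N\psi(z)-\beta(z)\psi(w)$, so that $\psi'(w)=0$. The right ideal generated by $\beta(x)$, $N\psi'(x)$ and $a$ contains $N^2$ and $M$, so it is $\La$. By Lemma \ref{lem:bass}, some $\beta(x)+N\psi'(x)\lambda+a\mu$ is a unit modulo $M$. Use a transvection to add $\psi'(x)\lambda w$ to $x$. Then $\beta(x)\La+a\La=\La$, and $x$ still lies in $NIC$.

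\emph{Step 4.} Write $1=\beta(x)\lambda'+a\mu'$, and choose $y\in L\cap\ker\beta$ with $\varphi(y)=1-a-\varphi(x)$. This is possible because the right side lies in $NI$. The transvection $(z,\nu)\mapsto(z+(\beta(z)\lambda'+\nu\mu')y,\,\nu)$ adds $y$ to $x$. Adding $\varphi(x)$ to $a$ now gives $a=1$, and we clear $x$.
\end{proof}

\begin{lemma}\label{lem:gen}
In cases \textup{(a)} and \textup{(b)}, $L$ is generated by a cycle $c$ whose coordinates generate $I$ as a right ideal.
\end{lemma}

\begin{proof}
In case (a), take $c=(g-1)e_1$. In case (b), put $u=g^{k+1}$, so that $u^2=g$. Let $S=1+g+\dots+g^{k-1}$ and $\Sigma=1+g+\dots+g^{n-1}$. In the basis of $C_1(K)$ given by $g$ and $\tau$,
\[
\bd e_1=(0,\,1+\tau),\qquad \bd e_2=\big((\tau+u)S-\Sigma,\ 1-u\big).
\]
Take $c=c_1e_1+c_2e_2$, where $c_1=u^2-u+1-u\tau$ and $c_2=(u-1)(1-u\tau)$. This is a cycle, because
\[
c_2(\tau+u)=c_2\Sigma=0,\qquad c_1(1+\tau)=(u-1)^2(1+\tau)=-c_2(1-u).
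\]
The right ideal $c_1\La+c_2\La\subseteq I$ contains $c_2u-c_1(1-u)=(u-1)(1+g)$. Since $(1+g)(1+g^2+\dots+g^{2k})=1+\Sigma$, it contains $u-1$, and hence also $1-u\tau$. So it equals $I$.

If $\lambda c$ is divisible in $C$ by a positive integer $M$, then $\lambda I\subseteq M\La$. So $\lambda$ is congruent modulo $M$ to a multiple of the norm element of $G$, which annihilates $c$. It follows that $C/\La c$ is torsion free and that $\La c$ has $\bZ$-rank $|G|-1$. This is the rank of $L$, so $L=\La c$.
\end{proof}

For $G$ cyclic or dihedral, we quote the following two facts.
\begin{enumerate}
\item[(K1)] Finitely generated stably free $\La$-modules are free. For cyclic groups this follows by taking determinants. For dihedral groups it is a case of Jacobinski's theorem \cite[\S 51]{CR}, as $\bQ G$ is a product of matrix algebras over fields.
\item[(K2)] Every element of $K_1(\La)$ is represented by a unit of $\La$. For cyclic groups this is the vanishing of $SK_1(\La)$ (see \cite{Oliver}). For dihedral groups see \cite{JM,MOV}.
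\end{enumerate}
The use of units to correct torsion, as in the next proof, goes back to \cite{DS,JM}.

\begin{lemma}\label{lem:periodic}
In cases \textup{(a)} and \textup{(b)}, every unimodular cycle $(x,a)$ is equivalent to $s$.
\end{lemma}

\begin{proof}
Write $x=\xi c$. Then $\xi I+a\La=\La$, so we may assume that $\ep(a)=1$. By (K1), the unimodular row $(\xi,a)$ is the second row of some $P\in GL_2(\La)$. By (K2), we can multiply the first row by a unit to make $P$ trivial in $K_1(\La)$. Then $\det\ep(P)=1$. After subtracting an integer multiple of the second row, the first row is therefore congruent to $(1,0)$ modulo $I$.

Define $B\colon\La^2\to\pi_2(Y)$ by $B(\lambda,\mu)=(\lambda c,\mu)$. Every element of $I$ is the value of a functional at $c$, so there is a homomorphism $A\colon C\oplus\La\to\La^2$ taking $(c,0)$ and $s$ to the two rows of $P-1$. Then $1+AB$ is right multiplication by $P$. By \eqref{eq:AB}, $1+BA$ is admissible, and it takes $s$ to $(\xi c,a)$.
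\end{proof}

\begin{proof}[The proof of Theorem B]
Let $X$ be a D2-complex with fundamental group $G$. Since $\bd_3$ is split injective, $H_3(X;\bZ)=0$ and $H_2(X;\bZ)$ is free abelian. The latter group has rank $\chi(X)-1$ and maps onto $H_2(G;\bZ)$. Hence $\chi(X)\geq\chi(K)$ in all three cases.

If the inequality is strict, apply Theorem A. Otherwise $m=r$ in Lemma \ref{lem:start}, and Lemmas \ref{lem:key} and \ref{lem:cancel} reduce us to $m=r\leq 1$. If a $3$-cell remains, then it can be cancelled by Lemma \ref{lem:poly} or \ref{lem:periodic}, together with Lemma \ref{lem:cancel}. Thus $X\simeq_s K$.
\end{proof}

\end{document}
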